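\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqm}{\mathbb{F}_{q^m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\GL}{GL}

\title{Support-Constrained Linearized Reed--Solomon Codes\\ with Nearly Optimal Extension Degree}
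\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Wei, Wachter-Zeh and Schwartz proved that every support constraint which an MDS code can satisfy is also satisfied by a generator matrix of an $[n,k]_{q^m}$ linearized Reed--Solomon (LRS) code. Their theorem needs $m\ge\max\{k-1+\log_qk,\,r\}$, where $r$ is the largest block length. We show that $m\ge 2r-1+\frac12\log_2 s$ suffices, where $s\le k$ is the number of distinct zero sets, provided that $q\ge\ell+sk$ for a code with $\ell$ blocks. We also give constraints which no LRS code with $m<2r-1$ satisfies, whatever the base field. The required extension degree is thus determined up to an additive term $\lceil\frac12\log_2k\rceil$, and it is $(2+o(1))r$ when $\log k=o(r)$. For blocks of equal length and zero sets that are unions of blocks, the threshold is exactly $2r-1$. The main tool is a bound on the number of sections of a vector bundle on the projective line under general local conditions. Its error term does not depend on the block length.
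\end{abstract}

\section{Introduction}

When encoding is distributed, each encoder sees only some of the message symbols, and certain entries of the generator matrix must vanish. This happens in cooperative data exchange and in multiple access networks \cite{YS,HHYD}. One then asks for a code of optimal distance, over a small field, with the prescribed zeros. For the Hamming metric, the following answer was conjectured by Dau, Song and Yuen \cite{DSY}.

\begin{theorem}[GM--MDS theorem \cite{Lov,YH}]
Let $Z_1,\dots,Z_k\subseteq[n]$, where $k\le n$, satisfy
\begin{equation}\label{eq:hall}
\Big|\bigcap_{i\in\Omega}Z_i\Big|+|\Omega|\le k\qquad\text{for all }\varnothing\ne\Omega\subseteq[k].
\end{equation}
For every prime power $q\ge n+k-1$, some $[n,k]_q$ generalized Reed--Solomon (RS) code has a generator matrix $G$ with
\begin{equation}\label{eq:zeros}
G_{ij}=0\qquad\text{for all } i\in[k],\ j\in Z_i .
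\end{equation}
Condition \eqref{eq:hall} is necessary for any MDS code to have such a generator matrix.
\end{theorem}

Yildiz and Hassibi proved the analogue for Gabidulin codes \cite{YHG}. Liu, Wei, Wachter-Zeh and Schwartz extended it to linearized Reed--Solomon (LRS) codes, which are maximum sum-rank distance (MSRD) codes.

\begin{theorem}[\cite{LWWS}]\label{thm:old}
Let $n=n_1+\dots+n_\ell$ and $r=\max_ln_l$, and assume \eqref{eq:hall}. If $q\ge\ell+1$ and $m\ge\max\{k-1+\log_qk,\,r\}$, then some $[n,k]_{q^m}$ LRS code with block lengths $n_1,\dots,n_\ell$ has a generator matrix fulfilling \eqref{eq:zeros}.
\end{theorem}

An unconstrained LRS code needs only $m\ge r$. For a long code with short blocks, Theorem~\ref{thm:old} therefore asks for a field of size exponential in $k$, where a polynomial size would otherwise do. This paper determines, almost exactly, how much the constraints really cost.

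\subsection{Related Work on Support-Constrained Generator Matrices}

Brakensiek, Gopi and Makam \cite{BGM} showed that attaining all patterns \eqref{eq:hall} is equivalent to a formula for intersections of column spaces, and to optimal list decoding of the dual code. We use their results on generic RS codes as an input. The GM--MDS theorem has been extended to polynomial codes \cite{BDG} and, for Gabidulin codes, to subspace constraints \cite{GXYZ}. Yuan and Zhu \cite{YZ} treat subspace constraints over small base fields by allowing a logarithmic loss in rank per subspace. To our knowledge, no published bound on $m$ for LRS codes with many blocks improves on Theorem~\ref{thm:old}.

In \cite[Conjecture~1]{LWWS} it is conjectured that support constraints cause no increase in the field size of RS codes or of Gabidulin codes. We show that the corresponding statement for LRS codes is false.

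\subsection{Related Work in the Sum-Rank Metric and on Vector Bundles}

LRS codes and their distance are treated in \cite{MP}. H\"ormann and Horlemann \cite{HH} decompose an LRS code into generalized RS subcodes by grouping the rows of its generator matrix modulo $m$. We start from the same grouping. It presents the code as an evaluation code of a vector bundle on the projective line, of the kind studied in \cite{HJ}.

Our central estimate is related to a known criterion: a parabolic bundle is semistable exactly when its tensor product with some other parabolic bundle has no cohomology \cite{BD}. The rank of the second bundle cannot be fixed in advance \cite{Ray}, and effective bounds on it, such as \cite{Gav}, grow with the rank of the first. In our setting that rank is dictated by the code, so we need to bound the number of sections which remain.

\subsection{Our Contribution}

Let $s\le k$ be the number of distinct sets among $Z_1,\dots,Z_k$.
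\begin{itemize}
\item The conclusion of Theorem~\ref{thm:old} holds whenever $m\ge2r-1+\frac12\log_2s$ and $q\ge\ell+sk$ (Theorem~\ref{thm:main}).
\item If all blocks have length $r$ and every $Z_i$ is a union of blocks, then $m\ge2r-1$ suffices for the same $q$ (Theorem~\ref{thm:aligned}).
\item For every $r\ge2$, some constraints satisfying \eqref{eq:hall} force $m\ge2r-1$ over every base field (Theorem~\ref{thm:lower}).
\end{itemize}
The field size drops from $q^{\Theta(k)}$ to $n^{O(r+\log k)}$. Two gaps remain. We do not know whether the term $\frac12\log_2s$ can be removed, and our base field is larger than that of Theorem~\ref{thm:old}.

Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:main} derives the main theorem from one claim and proves the lower bound. Section~\ref{sec:net} states the consequence for multi-source network coding. Section~\ref{sec:claim} proves the claim from two theorems on vector bundles, whose proofs are in the appendices.

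\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$ and $a^+=\max\{a,0\}$, and assume $1\le k\le n$. The coordinates are divided into blocks $I_1,\dots,I_\ell$ with $|I_l|=n_l$ and $r=\max_l n_l$. The block containing $j$ has index $l(j)$. For a matrix $G$, let $G_Z$ consist of the columns indexed by $Z$, and let $\langle G_Z\rangle$ be their span.

For a partition $P$ of a set, $|P|$ is the number of parts and $P(E)$ is the number of parts meeting $E$. We write $P\preceq P'$ if $P'$ refines $P$, and $P\prec P'$ if moreover $P'\neq P$.

Let $p$ be the characteristic of $\Fq$. Throughout, $x_1,\dots,x_\ell$ are independent indeterminates and $K$ is an algebraic closure of $\F_p(x_1,\dots,x_\ell)$. A property holds for a \emph{general} point of an irreducible variety if it holds on a nonempty Zariski-open subset.

\subsection{Linearized Reed--Solomon Codes}

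The sum-rank weight of a vector in $\Fqm^n$ is the sum, over the blocks, of the dimension of the $\Fq$-span of the entries in the block. An $[n,k]$ code is MSRD if its minimum sum-rank distance is $n-k+1$. An MSRD code is MDS.

Put $N_i(a)=a^{(q^i-1)/(q-1)}$. Let $a_1,\dots,a_\ell\in\Fqm^*$ be pairwise non-conjugate, which means that their norms $N_m(a_l)\in\Fq^*$ are distinct. Let $\beta_1,\dots,\beta_n\in\Fqm$ be linearly independent over $\Fq$ within each block. The LRS code of dimension $k$ is generated by
\[
G^{\sf LRS}=\big(N_i(a_{l(j)})\,\beta_j^{q^i}\big)_{0\le i<k,\ j\in[n]},
\]
and it is MSRD \cite{MP}.

Given vectors $v_j=(v_{j,0},\dots,v_{j,\mu-1})$ for $j\in[n]$, let $M_{\mu,t}(x,v)$ be the $t\times n$ matrix, with rows numbered from $0$, whose entry in row $u\mu+b$ (where $0\le b<\mu$) and column $j$ is $x_{l(j)}^{u}v_{j,b}$. Since $N_{um+b}(a)=N_m(a)^uN_b(a)$ and $\beta^{q^m}=\beta$, we have
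\begin{equation}\label{eq:model}
G^{\sf LRS}=M_{m,k}(\hat x,\hat v),\qquad \hat x_l=N_m(a_l),\qquad \hat v_{j,b}=N_b(a_{l(j)})\,\beta_j^{q^b}.
\end{equation}
If $t\le\mu$, every $t\times n$ matrix has the form $M_{\mu,t}(x,v)$. If $t>\mu$, a matrix with columns $g_j$ has this form exactly when
\begin{equation}\label{eq:pencil}
(J_1-x_{l(j)}J_0)\,g_j=0\qquad\text{for all }j,
\end{equation}
where $J_0=(I\,|\,0)$ and $J_1=(0\,|\,I)$ have size $(t-\mu)\times t$.

\subsection{Generic Reed--Solomon Codes}

The following consequence of the GM--MDS theorem says that generic RS codes are higher order MDS.

\begin{theorem}[{\cite[Section~1]{BGM}}]\label{thm:bgm}
Let $V=(x_l^u)_{0\le u<d,\ l\in[\ell]}$, and let $T_i\subseteq[\ell]$, $i\in\Omega$, have size at most $d$. Then
\[
\dim\bigcap_{i\in\Omega}\langle V_{T_i}\rangle=\max_P\Big(\sum_{Q\in P}\Big|\bigcap_{i\in Q}T_i\Big|-(|P|-1)d\Big),
\]
where $P$ ranges over the partitions of $\Omega$.
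\end{theorem}

The case $d>\ell$ is covered by adjoining further indeterminates. The next lemma is the list decoding theorem of \cite{BGM}. We repeat its short derivation, since we need it over the extension field $K$.

\begin{lemma}\label{lem:ld}
Let $f_i\in K[X]$, $i\in\Omega$, be at least two distinct polynomials of degree less than $d$. Let $E_1,\dots,E_\ell\subseteq\Omega$, and suppose that for each $l$ the value $f_i(x_l)$ is the same for all $i\in E_l$. Then $\sum_l(|E_l|-1)^+<d(|\Omega|-1)$.
\end{lemma}
\begin{proof}
Take a counterexample with $|\Omega|$ minimal, and discard the indices $l$ with $E_l=\varnothing$. Put $w(Q)=\sum_l(|E_l\cap Q|-1)^+$. Then $w(\Omega)\ge d(|\Omega|-1)$, while $w(Q)\le d(|Q|-1)$ for nonempty proper subsets $Q$. Let $T_i=\{l: i\notin E_l\}$. We have $\ell-|T_i|\ge w(\Omega)-w(\Omega\setminus\{i\})\ge d$. For every partition $P$, counting incidences gives
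\[
\sum_{Q\in P}\Big|\bigcap_{i\in Q}T_i\Big|-(|P|-1)(\ell-d)=\sum_{Q\in P}w(Q)-w(\Omega)+(|P|-1)d\le0 .
\]
Let $y_l$ be the common value $f_i(x_l)$, $i\in E_l$. Up to column scaling, the Vandermonde matrix $V$ with $\ell-d$ rows is a parity-check matrix of the RS code of dimension $d$. The syndrome of $y$ lies in every $\langle V_{T_i}\rangle$, so it is zero by Theorem~\ref{thm:bgm}. Thus $y$ is a codeword which agrees with every $f_i$ in at least $d$ positions. This forces all $f_i$ to be equal, a contradiction.
\end{proof}

\subsection{Vector Bundles on the Projective Line}

We use the following standard facts on $\PP^1=\PP^1_K$; see \cite{Har}. Every vector bundle $\cW$ is a direct sum of line bundles $\cO(d)$. The space $H^0(\cO(d))$ consists of the polynomials of degree at most $d$, and those of smaller degree are the sections vanishing at $\infty$. The fiber of $\cW$ at $y$ is $\cW_y$. Every coherent subsheaf of $\cW$ is a vector bundle. It is a \emph{subbundle} if the quotient is a vector bundle too, and then its fibers are subspaces of the fibers of $\cW$. The \emph{saturation} of a subsheaf is the smallest subbundle containing it. Rank and degree are additive in exact sequences, and a subsheaf of finite colength $\tau$ has degree $\deg\cW-\tau$.

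\section{LRS Codes with Support Constraints}\label{sec:main}

Renumber the zero sets so that $Z_1,\dots,Z_s$ are the distinct ones, and let $k_i$ be the number of rows with zero set $Z_i$. For nonempty $\Omega\subseteq[s]$ write $Z_\Omega=\bigcap_{i\in\Omega}Z_i$ and $k(\Omega)=\sum_{i\in\Omega}k_i$. Condition \eqref{eq:hall} becomes
\begin{equation}\label{eq:hall2}
|Z_\Omega|+k(\Omega)\le k\qquad\text{for all }\varnothing\neq\Omega\subseteq[s].
\end{equation}
In particular $Z_{[s]}=\varnothing$, so each coordinate lies in at most $s-1$ of the sets.

We will obtain the code from a matrix that has more rows and a shorter period.

\begin{definition}
An \emph{auxiliary matrix of order $m$} is a matrix $G^+=M_{\mu,k+e}(x,v)$ over $K$, with $\mu\ge1$, $e\ge0$ and $\mu+e=m$, such that
\begin{itemize}
\item[(A1)] every $G^+_{Z_i}$ has full column rank, and
\item[(A2)] $\dim\bigcap_{i\in\Omega}\langle G^+_{Z_i}\rangle\le k-k(\Omega)$ for all nonempty $\Omega\subseteq[s]$.
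\end{itemize}
\end{definition}

\begin{claim}\label{claim}
If \eqref{eq:hall2} holds and $m\ge2r-1+\frac12\log_2s$, then an auxiliary matrix of order $m$ exists.
\end{claim}

The claim is proved in Section~\ref{sec:claim}. We first show how an auxiliary matrix yields an LRS code.

Let $G$ be a $k\times n$ matrix, and let $\Gamma=(\Gamma_1,\dots,\Gamma_s)$, where $\Gamma_i$ has size $k\times(k-k_i-|Z_i|)$. Consider the linear system
\begin{equation}\label{eq:system}
f_1+\dots+f_s=0,\qquad f_i\cdot(G_{Z_i}\,|\,\Gamma_i)=0\quad(i\in[s])
\end{equation}
in row vectors $f_1,\dots,f_s$ of length $k$. It has $sk$ equations and $sk$ unknowns. Denote its determinant by $D(G,\Gamma)$.

\begin{lemma}\label{lem:det}
Let $G$ have entries in a field $F$.
\begin{itemize}
\item[(a)] If $D(G,\Gamma)\ne0$ for some $\Gamma$ over an extension of $F$, then $TG$ fulfills \eqref{eq:zeros} for some $T\in\GL_k(F)$.
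\item[(b)] If $G$ fulfills \eqref{eq:zeros} and every $G_{Z_i}$ has full column rank, then $D(G,\Gamma)\neq0$ for some $\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The left kernels of the matrices $(G_{Z_i}|\Gamma_i)$ have dimension at least $k_i$, and their sum is direct. Taking $k_i$ independent rows from the $i$-th kernel gives a suitable $T$ over the extension. The determinant is linear in each row, and the left kernel of $G_{Z_i}$ has a basis over $F$. So the rows can be chosen over $F$.

(b) The columns of $G_{Z_i}$ lie in the space of vectors that vanish in the $k_i$ rows with zero set $Z_i$. Let $\Gamma_i$ complete them to a basis of this space. In a solution of \eqref{eq:system}, $f_i$ is then supported on those $k_i$ rows. The supports are disjoint, so all $f_i$ vanish.
\end{proof}

\begin{lemma}\label{lem:generic}
If an auxiliary matrix of order $m$ exists, then $D(M_{m,k}(x,v),\Gamma)$ is a nonzero element of the polynomial ring $\F_p[x,v,\Gamma]$.
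\end{lemma}
\begin{proof}
\emph{Step 1: a subcode with the required zeros.} Let $V_i\subseteq K^{k+e}$ be the left kernel of $G^+_{Z_i}$. By (A2), $\dim\sum_{i\in\Omega}V_i\ge k(\Omega)+e$. Rado's theorem \cite{Rad} states that a list of subspaces has linearly independent representatives if any $t$ members of the list span dimension at least $t$, for every $t$. It applies to the list which contains each $V_i$ exactly $k_i$ times, together with $e$ further copies of one fixed $V_{i_0}$.

Let $\Phi$ be a general $k\times(k+e)$ matrix each of whose rows lies in the space $V_i$ belonging to that row. By the above, $\Phi$ has rank $k$, and its row space $H$ satisfies $H+V_{i_0}=K^{k+e}$ for every $i_0$. Hence $G=\Phi G^+$ fulfills \eqref{eq:zeros}, and $G_{Z_i}$ has the same row space as $G^+_{Z_i}$. By (A1) and Lemma~\ref{lem:det}(b), we can fix $\Gamma$ with $D(G,\Gamma)\neq0$. If $k\le m$, the proof is complete, so assume $k>m$.

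\emph{Step 2: a pencil annihilating the columns.} Let $J_0^+,J_1^+$ be the matrices in \eqref{eq:pencil} for $G^+$. The row vectors $y$ with $yJ_0^+\in H$ and $yJ_1^+\in H$ form a space of dimension at least $(k+e-\mu)-2e=k-m$. Let $Y$ consist of $k-m$ independent ones, and write $YJ_0^+=A_0\Phi$ and $YJ_1^+=A_1\Phi$. Then $(A_1-x_lA_0)\Phi=Y(J_1^+-x_lJ_0^+)$, so the columns $g_j$ of $G$ satisfy
\begin{equation}\label{eq:variety}
\rk(A_1-x_lA_0)=k-m\quad(l\in[\ell]),\qquad (A_1-x_{l(j)}A_0)g_j=0\quad(j\in[n]).
\end{equation}

\emph{Step 3: deformation.} The triples $(A_0,A_1,G)$ satisfying \eqref{eq:variety} form a vector bundle over an open set of pairs $(A_0,A_1)$, and hence an irreducible variety. On this variety, $D(G,\Gamma)\neq0$ is a nonempty open condition. A general pair equals $(SJ_0T,SJ_1T)$ with $S,T$ invertible and $J_0,J_1$ of size $(k-m)\times k$ (Appendix~\ref{app:pencil}). Choose a triple with both properties. By \eqref{eq:pencil}, $TG=M_{m,k}(x,v)$ for some $v$ over $K$, and $D(TG,T\Gamma)\neq0$.
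\end{proof}

\begin{proposition}\label{prop:field}
Assume \eqref{eq:hall2}. Let $m\ge r$ and $q\ge\ell+sk$. If an auxiliary matrix of order $m$ exists, then some $[n,k]_{q^m}$ LRS code has a generator matrix fulfilling \eqref{eq:zeros}.
\end{proposition}
\begin{proof}
A column $g_j$ occurs in at most $s-1$ of the equations \eqref{eq:system}. The polynomial of Lemma~\ref{lem:generic} therefore has degree at most $s-1$ in $v_j$, and degree at most $r(s-1)\lfloor(k-1)/m\rfloor<sk$ in $x_l$. Since $q-1\ge\ell-1+sk$, we can substitute distinct values $\hat x_l\in\Fq^*$, one after another, and keep the polynomial nonzero. The norm is surjective, so we can choose $a_l$ with $N_m(a_l)=\hat x_l$.

Fix a basis $\omega_1,\dots,\omega_m$ of $\Fqm$ over $\Fq$, and substitute
\[
v_{j,b}=N_b(a_{l(j)})\sum_{c=1}^m z_{j,c}\,\omega_c^{q^b}.
\]
This change of variables is invertible, because the Moore matrix of a basis is invertible. For each block, multiply the polynomial by one $n_l\times n_l$ minor of $(z_{j,c})_{j\in I_l,\,c\in[m]}$. The product is nonzero and has degree at most $s<q$ in every $z_{j,c}$. Hence there are values $\hat z_{j,c}\in\Fq$ at which it remains a nonzero polynomial in $\Gamma$. The elements $\beta_j=\sum_c\hat z_{j,c}\omega_c$ are independent within blocks. By \eqref{eq:model}, $D(G^{\sf LRS},\Gamma)\neq0$ for some $\Gamma$ over an algebraic closure. Now apply Lemma~\ref{lem:det}(a).
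\end{proof}

Claim~\ref{claim} and Proposition~\ref{prop:field} together give the main result.

\begin{theorem}\label{thm:main}
Let $n=n_1+\dots+n_\ell$ and $r=\max_ln_l$. Let $Z_1,\dots,Z_k\subseteq[n]$ satisfy \eqref{eq:hall}, and let $s$ be the number of distinct sets among them. For every prime power $q\ge\ell+sk$ and every integer
\[
m\ \ge\ 2r-1+\tfrac12\log_2s,
\]
some $[n,k]_{q^m}$ LRS code with block lengths $n_1,\dots,n_\ell$ has a generator matrix fulfilling \eqref{eq:zeros}.
\end{theorem}

The logarithmic term disappears when the constraints respect the blocks.

\begin{theorem}\label{thm:aligned}
If all blocks have length $r$ and every $Z_i$ is a union of blocks, then Theorem~\ref{thm:main} holds for every $m\ge2r-1$.
\end{theorem}
\begin{proof}
Take $\mu=r$ and $e=m-r\ge r-1$, and let the $v_j$ in each block be the $r$ unit vectors. After permuting rows and columns, $G^+$ is block diagonal. Its diagonal blocks are $r$ Vandermonde matrices in $x_1,\dots,x_\ell$, each with at least $\lfloor(k+e)/r\rfloor\ge k/r$ rows. The set $Z_i$ selects $|Z_i|/r<k/r$ columns in each of them, which gives (A1). By Theorem~\ref{thm:bgm} and \eqref{eq:hall2}, each of them contributes at most
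\[
\frac1r\max_P\Big(\sum_{Q\in P}|Z_Q|-(|P|-1)k\Big)\le\frac{k-k(\Omega)}r
\]
to the dimension in (A2). So $G^+$ is auxiliary, and Proposition~\ref{prop:field} applies.
\end{proof}

The term $2r-1$ cannot be lowered in either theorem.

\begin{theorem}\label{thm:lower}
Let $r\ge2$ and $(r-1)(2r-1)\le k\le n-2r+1$, and suppose that at least $2r-1$ blocks have length $r$. There are sets $Z_1,\dots,Z_k$ satisfying \eqref{eq:hall}, with $s\le r+2$, such that no $[n,k]_{q^m}$ LRS code with $m\le2r-2$ has a generator matrix fulfilling \eqref{eq:zeros}, for any $q$. If all blocks have length $r$ and $k\equiv1\pmod r$, these sets can be taken to be unions of blocks.
\end{theorem}
\begin{proof}
Put $\kappa=2r-1$. Consider the graph on $\{0,1,\dots,r\}$ with the edge $\{0,1\}$ and the edges $\{0,i\},\{1,i\}$ for $2\le i\le r$. Identify its $\kappa$ edges with $\kappa$ blocks of length $r$, and let $J$ be their union. Put $n_0=r\kappa$ and $k_0=n_0-\kappa$. Choose $J'\subseteq[n]\setminus J$ of size $k-k_0$; in the last case of the theorem, choose a union of blocks.

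Let $S_i$ be the union of the blocks incident with vertex $i$, and put $k_i=|S_i|-\kappa\ge1$. Then $\sum_ik_i=k_0$. Prescribe the zero set $(J\setminus S_i)\cup J'$ for $k_i$ rows, for each $i$, and the empty set for the other $k-k_0$ rows.

If a set $\Omega$ of $t$ vertices spans $\epsilon$ edges, then $|Z_\Omega|+k(\Omega)=k+r\epsilon-(t-1)\kappa$. For $t=1$ this equals $k$. For $2\le t\le r+1$ we have $\epsilon\le2t-3$ and $r(2t-3)\le(t-1)\kappa$. Hence \eqref{eq:hall} holds.

Suppose that an LRS code with $m<\kappa$ satisfies these constraints. For $t\in\{k,k+m\}$, take the LRS code of dimension $t$ with the same $a_l$ and $\beta_j$, shorten it on $J'$, and restrict it to $J$. Call the result $\cC_t$. It is an $[n_0,k_0+t-k]$ MDS code. The $k_0$ constrained rows restrict to a basis of $\cC_k$. By \eqref{eq:model}, $\cC_{k+m}$ contains both $\cC_k$ and its image under multiplication of coordinate $j$ by $\hat x_{l(j)}$. As $k_0+m<n_0$, there is a nonzero $u\in\cC_{k+m}^\perp$. Then $(f(\hat x_{l(j)})u_j)_{j\in J}\in\cC_k^\perp$ for every polynomial $f$ of degree at most $1$.

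Choose polynomials $f_0,\dots,f_r$ of degree at most $1$, not all equal, with $f_i(\hat x_l)=f_{i'}(\hat x_l)$ for each edge $l=\{i,i'\}$. This is possible, since the differences $f_i-f_0$ have $2r$ coefficients and there are $2r-1$ equations. Let $c_i=(f_i(\hat x_{l(j)})u_j)_{j\in J}\in\cC_k^\perp$. By the choice of the $f_i$, there is a vector $y$ which agrees with $c_i$ on $S_i$ for every $i$.

Each basis vector of $\cC_k$ is supported in some $S_i$ and is orthogonal to $c_i$. Hence $y\in\cC_k^\perp$. This code is MDS of dimension $\kappa<|S_i|$, so $y=c_i$ for all $i$. A nonzero difference $f_i-f_{i'}$ vanishes at no more than one $\hat x_l$, so $u$ is supported in a single block. But nonzero words of $\cC_k^\perp$ have Hamming weight at least $k_0+1>r$, a contradiction.
\end{proof}

\begin{remark}
Let $m^*$ be the least $m$ such that every pattern satisfying \eqref{eq:hall} is attained by an LRS code over $\Fqm$ for some $q$. In the range of Theorem~\ref{thm:lower},
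\[
2r-1\ \le\ m^*\ \le\ 2r-1+\lceil\tfrac12\log_2k\rceil .
\]
For example, take $256$ blocks of length $4$ and $k=512$. With the smallest base field $q=257$, Theorem~\ref{thm:old} gives $m=513$, so a symbol has more than $4000$ bits. Theorem~\ref{thm:main} allows $q=2^{19}$ and $m=12$, which is $228$ bits. Theorem~\ref{thm:lower} excludes $m\le6$. When $k$ is below about $2r$, Theorem~\ref{thm:old} remains the better bound.
\end{remark}

If any MSRD code is acceptable, the restriction on $q$ can be dropped.

\begin{corollary}\label{cor:msrd}
Let $Z_1,\dots,Z_k$ and $m$ be as in Theorem~\ref{thm:main}. Let $q$ be any prime power, and put $a=\lceil\log_q(\ell+sk)\rceil$. Then some $[n,k]$ code over $\F_{q^{am}}$ is MSRD with respect to $\Fq$ and has a generator matrix fulfilling \eqref{eq:zeros}. If $q\ge\ell+1$, then $a\le2+\lceil2\log_qr\rceil$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} over the base field $\F_{q^a}$. The rank of a block over $\Fq$ is at least its rank over $\F_{q^a}$, so the distance is still $n-k+1$. For the last statement, note that $\ell+sk\le\ell+r^2\ell^2\le(rq)^2$.
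\end{proof}

If \eqref{eq:hall} fails, let $\widetilde k$ be the maximum of its left side, and assume $\widetilde k\le n$. Then $n-\widetilde k+1$ is an upper bound on the distance of any code meeting the constraints \cite{YH,LWWS}. The reduction used in \cite{LWWS} shows that it is attained over our smaller fields as well.

\begin{corollary}\label{cor:sub}
If $q\ge\ell+(s+1)\widetilde k$ and $m\ge2r-1+\frac12\log_2(s+1)$, then some $k$-dimensional subcode of an $[n,\widetilde k]_{q^m}$ LRS code has a generator matrix fulfilling \eqref{eq:zeros} and has sum-rank distance $n-\widetilde k+1$.
\end{corollary}
\begin{proof}
Append $\widetilde k-k$ empty zero sets, apply Theorem~\ref{thm:main}, and keep the first $k$ rows.
\end{proof}

\section{Application to Distributed Multi-Source Network Coding}\label{sec:net}

In the network of \cite{LWWS}, there are $\eta$ messages, and each source node computes some coordinates of the codeword from the messages it holds. An integer program fixes the length $n$ and the dimension $\widetilde k$ of an LRS code with $\ell$ blocks. The encoder is then a support-constrained subcode of this code.

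All rows that encode the same message have the same zero set, so $s\le\eta$. With blocks of nearly equal length, Corollary~\ref{cor:sub} shows that the design can be realized with
\[
m=2\lceil n/\ell\rceil-1+\lceil\tfrac12\log_2(\eta+1)\rceil\qquad\text{and any prime power }q\ge\ell+(\eta+1)\widetilde k .
\]
The extension degree is now governed by the block length rather than by $\widetilde k$. In exchange, the network must operate over a larger base field.

\section{Proof of Claim 1}\label{sec:claim}

\subsection{Problem Setup}

We will read (A2) as a bound on the number of sections of a vector bundle that satisfy given local conditions. For $c=(c_1,\dots,c_\mu)\in H^0(\cW)^\mu$ and $u\in K^\mu$, write $u\cdot c=\sum_bu_bc_b\in H^0(\cW)$.

\begin{definition}
A \emph{system} $\fS$ of \emph{width} $\mu$ consists of a vector bundle $\cW$ on $\PP^1$, finitely many pairs of points $(y_i,z_i)$, all of these points being distinct, and subspaces
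\[
B_{i,t}\subseteq\cW_{y_i}^*\oplus\cW_{z_i}^*\qquad(t\in[\mu]).
\]
A \emph{parameter} $\bu$ is a choice of vectors $u_{i,t},u'_{i,t}\in K^\mu$. The space $\Sol(\bu)$ consists of the $c\in H^0(\cW)^\mu$ such that $B_{i,t}$ annihilates $\big((u_{i,t}\cdot c)(y_i),\,(u'_{i,t}\cdot c)(z_i)\big)$ for all $i$ and $t$. Put
\[
h(\fS)=\min_\bu\dim\Sol(\bu),\qquad \chi(\fS)=\mu(\deg\cW+\rk\cW)-\sum_{i,t}\dim B_{i,t}.
\]
\end{definition}

The minimum is attained for general $\bu$. For a subbundle $\cS\subseteq\cW$, the system $\fS|_\cS$ on $\cS$ is obtained by restricting the linear forms in each $B_{i,t}$ to $\cS_{y_i}\oplus\cS_{z_i}$.

A system is \emph{separated} if each $B_{i,t}$ is the direct sum of a subspace of $\cW_{y_i}^*$ and a subspace of $\cW_{z_i}^*$. The pairing of the points is then irrelevant. A separated system amounts to a finite set of points $y$, each carrying $\mu$ subspaces $A_{y,t}\subseteq\cW_y^*$, with the equations $\alpha((u_{y,t}\cdot c)(y))=0$ for $\alpha\in A_{y,t}$. (If the number of points is odd, add a point that carries zero subspaces.) Only separated systems are needed for the claim. The others arise in the induction.

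\subsection{Main Result}

The first ingredient says that the number of solutions exceeds the expected number on a suitable subbundle by only a small amount. The error depends neither on the width nor on the points.

\begin{theorem}\label{thm:sections}
Let $\fS$ be a system whose width is a power of $2$, and suppose that $h(\fS)>0$. Then there is a subbundle $\cS\subseteq\cW$ of rank $\rho\ge1$ with
\[
h(\fS)\le\chi(\fS|_\cS)+\tfrac12\rho\log_2\rho-\rho+1 .
\]
\end{theorem}

The second ingredient bounds the number of conditions from below on every subbundle. Let $\Omega$ be a finite set. A \emph{fractional partition} of $\Omega$ is a family of weights $\gamma_Q\ge0$, indexed by the nonempty $Q\subseteq\Omega$, with $\sum_{Q\ni i}\gamma_Q=1$ for every $i$. Write $\gamma(E)=\sum_{Q\cap E\ne\varnothing}\gamma_Q$. For a subbundle $\Sigma$ of the trivial bundle $\cO^\Omega$, let $\rk_l(E)$ be the dimension of the projection of $\Sigma_{x_l}\subseteq K^\Omega$ to $K^E$.

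\begin{theorem}\label{thm:subbundle}
Let $\Sigma\subseteq\cO^\Omega$ be a subbundle of rank $\rho+1$ and degree $-\delta$ that contains the all-one section $\one$. There is a fractional partition $\gamma$ with $\sum_Q\gamma_Q=\rho+1$ such that, for all $E_1,\dots,E_\ell\subseteq\Omega$,
\[
\sum_{l=1}^\ell\rk_l(E_l)\ \ge\ \sum_{l=1}^\ell\gamma(E_l)-\delta-\min\{\rho,\delta\}.
\]
\end{theorem}

The same $\gamma$ serves for all choices of the sets $E_l$. This lets us treat $r$ coordinates per block by adding $r$ inequalities. The two theorems are proved in Appendices~\ref{app:sections} and~\ref{app:subbundle}.

\begin{proof}[Proof of Claim~\ref{claim}]
Let $\mu$ be the power of $2$ with $r\le\mu\le2r-1$, and put $e=m-\mu\ge0$. For each $l$ choose a general basis of $K^\mu$, and let the $v_j$, $j\in I_l$, be its first $n_l$ vectors. We show that $G^+=M_{\mu,k+e}(x,v)$ is auxiliary.

LRS codes of extension degree $\mu$ with these block lengths exist over large fields of characteristic $p$, and they are MDS. By \eqref{eq:model}, the minor in the first $|Z_i|$ rows of $G^+_{Z_i}$ is a nonzero polynomial in $(x,v)$. This gives (A1).

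For (A2), fix $\Omega$ and put $h_0=k-k(\Omega)-|Z_\Omega|\ge0$. Let $\cY$ be the space of tuples $(c_i)_{i\in\Omega}$ such that $c_i\in K^n$ is supported in $Z_i$ and $G^+c_i$ does not depend on $i$. This space maps onto the intersection in (A2). It suffices to prove $\dim\cY\le|Z_\Omega|+h_0$.

\emph{Step 1: the system.} Write $k+e=d\mu+a$ with $0\le a<\mu$, and let $F(X)=\prod_l(X-x_l)$. For $c\in K^n$ define
\[
\psi_c(X)=F(X)\sum_{j\in[n]}\frac{c_jv_j}{X-x_{l(j)}}\in K[X]^\mu .
\]
We have $\psi_c(x_l)=F'(x_l)\sum_{j\in I_l}c_jv_j$, so $c\mapsto\psi_c$ is injective. The coefficient of $X^{-u-1}$ in $\psi_c/F$ is $\sum_jc_jx_{l(j)}^uv_j$. Hence $G^+c=0$ implies that all entries of $\psi_c$ have degree at most $\ell-1-d$, and that the first $a$ entries have degree at most $\ell-2-d$.

Let $W=K^\Omega/K\one$ and $\cW=W\otimes\cO(\ell-1-d)$. For $(c_i)\in\cY$, the class of $(\psi_{c_i})_{i\in\Omega}$ modulo tuples with equal entries lies in $H^0(\cW)^\mu$. This class is zero exactly when all $c_i$ coincide, and such tuples form a space of dimension $|Z_\Omega|$.

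Put $E_j=\{i\in\Omega: j\notin Z_i\}$. Let $A_j\subseteq W^*$ be spanned by the forms $w\mapsto w_i-w_{i'}$ with $i,i'\in E_j$. Define a separated system $\fS$ on $\cW$ as follows. The point $x_l$ carries the spaces $A_j$ for $j\in I_l$ and $\mu-n_l$ copies of $W^*$. The point $\infty$ carries $a$ copies of $W^*$ and $\mu-a$ zero spaces.

As the parameter at $x_l$, take the basis dual to the chosen one. At $\infty$, take the unit vectors. By the formula for $\psi_c(x_l)$ and the degree bounds, the classes above are solutions. The simultaneous action of $\GL_\mu$ on all parameter vectors does not change $\dim\Sol$, so fixing the basis at $\infty$ loses no generality. The solution space therefore has dimension $h(\fS)$, and
\[
\dim\cY\le|Z_\Omega|+h(\fS).
\]
It remains to show $h(\fS)\le h_0$. We may assume $h(\fS)>0$.

\emph{Step 2: the expected dimension on a subbundle.} Let $\cS$ be given by Theorem~\ref{thm:sections}. Its rank satisfies $1\le\rho\le|\Omega|-1<s$. Write $\cS=(\Sigma/\cO\one)\otimes\cO(\ell-1-d)$ with $\Sigma\subseteq\cO^\Omega$, and let $\deg\Sigma=-\delta$. The set $E_j$ is nonempty for exactly $n-|Z_\Omega|$ indices $j$. For these, the restriction of $A_j$ to $\cS$ has dimension $\rk_{l(j)}(E_j)-1$. There are also $\mu\ell-n+a$ copies of $W^*$. Hence
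\[
\chi(\fS|_\cS)=(n-k-e)\rho-\mu\delta+n-|Z_\Omega|-\sum_{j}\rk_{l(j)}(E_j).
\]
Split $[n]$ into $r$ sets, each meeting every block at most once. Apply Theorem~\ref{thm:subbundle} to each of them, using the empty set for a block that it misses. This gives
\[
\sum_j\rk_{l(j)}(E_j)\ge\sum_j\gamma(E_j)-r\delta-r\min\{\rho,\delta\}.
\]
The set $E_j$ meets $Q$ exactly when $j\notin Z_Q$. By \eqref{eq:hall2},
\[
\sum_j\gamma(E_j)=\sum_Q\gamma_Q(n-|Z_Q|)\ge\sum_Q\gamma_Q\big(n-k+k(Q)\big)=(n-k)(\rho+1)+k(\Omega).
\]
Combining the three displays and using $r\le\mu\le2r$, we obtain
\[
\chi(\fS|_\cS)\le h_0-e\rho-(\mu-r)\delta+r\min\{\rho,\delta\}\le h_0-e\rho+(2r-\mu)\rho=h_0+(2r-m)\rho .
\]

\emph{Step 3: conclusion.} Theorem~\ref{thm:sections} and $\rho<s$ now give
\[
h(\fS)\le h_0+1+\rho\big(2r-1+\tfrac12\log_2\rho-m\big)<h_0+1 .
\]
Since $h(\fS)$ is an integer, $h(\fS)\le h_0$.
\end{proof}

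\section{Conclusion and Outlook}

Support constraints force the extension degree of an LRS code to grow from $r$ to at least $2r-1$ in the worst case. Over a base field of polynomial size, they never force more than $2r-1+\lceil\frac12\log_2k\rceil$.

We have not decided whether $m=2r-1$ always suffices. Theorem~\ref{thm:aligned} proves it for constraints that respect blocks of equal length. In general, the logarithm enters only through Theorem~\ref{thm:sections}, which makes no use of the special form of the spaces $A_j$. A second open problem is to reach the base field size $q\ge\ell+1$ with the same extension degree. For $r=m=1$, this is essentially the conjecture on RS codes in \cite{LWWS}. Finally, our lower bound concerns LRS codes only, and other MSRD codes might do better.

\appendices

\section{General Matrix Pencils}\label{app:pencil}

The fact used in Step~3 of Lemma~\ref{lem:generic} is the well-known generic Kronecker form; see \cite{DE}. Here is a proof valid in any characteristic. It suffices to show that the differential of $(S,T)\mapsto(SJ_0T,SJ_1T)$ at the identity is surjective. For $0\le i<k-m$ and $0\le j<k$, the entries of this differential are
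\[
S_{i,j}+T_{i,j}\qquad\text{and}\qquad S_{i,j-m}+T_{i+m,j},
\]
where $S_{i,j}=0$ if $j$ is out of range. Each expression involves only entries on one diagonal, that is, with one value $\Delta$ of row index minus column index. If $\Delta\ge0$, solve the first expression for $S_{i,j}$ and the second for $T_{i+m,j}$, in order of increasing $i$. If $\Delta<0$, solve the second for $S_{i,j-m}$ and the first for $T_{i,j}$, in order of decreasing $i$. In each case the entry solved for is in range, and the system is triangular. So every right side is attained.

\section{Proof of Theorem~\ref{thm:sections}}\label{app:sections}

Put $\varphi(L)=\frac12L\log_2L-L+1$, which is nonnegative for integers $L\ge1$. The binary entropy function satisfies $H_2(\lambda)\ge2\min\{\lambda,1-\lambda\}$, and therefore
\begin{equation}\label{eq:phi}
\varphi(L')+\varphi(L'')+\min\{L',L''\}-1\le\varphi(L'+L'').
\end{equation}
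This is the recursion behind the edge-isoperimetric inequality for the cube \cite{Hart}.

\subsection{Full Systems}

Call $\bu$ \emph{regular} if $\dim\Sol(\bu)=h(\fS)$. The regular parameters form a dense open set, over which the spaces $\Sol(\bu)$ form a vector bundle. Consequently, the span of these spaces is unchanged if $\bu$ is restricted to a dense subset. The span is invariant under $\GL_\mu$, so it equals $U^\mu$ for a subspace $U\subseteq H^0(\cW)$. The \emph{hull} of $\fS$ is the saturation of the subsheaf generated by $U$. The system is \emph{full} if its hull is $\cW$ and $\cW\neq0$. A full system has $h\ge1$.

For a subbundle $\cS$, let $\fS/\cS$ be the system on $\cW/\cS$ formed by those elements of each $B_{i,t}$ that vanish on $\cS_{y_i}\oplus\cS_{z_i}$. We need three properties.
\begin{itemize}
\item[(P1)] $\chi(\fS)=\chi(\fS|_\cS)+\chi(\fS/\cS)$.
\item[(P2)] If $h(\fS)>0$ and $\cS$ is the hull, then $\fS|_\cS$ is full and $h(\fS|_\cS)=h(\fS)$.
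\item[(P3)] If $\fS$ is full and $\cS\neq\cW$, then $\fS/\cS$ is full.
\end{itemize}
Property (P1) is additivity of degree, rank and dimension. Property (P2) holds because the two systems have the same solutions for general $\bu$. Property (P3) holds because solutions of $\fS$ project to solutions of $\fS/\cS$.

By (P2), it is enough to prove that every full system whose width is a power of $2$ satisfies
\begin{equation}\label{eq:full}
h(\fS)\le\chi(\fS)+\varphi(L),\qquad L=\rk\cW .
\end{equation}

\subsection{Two Elementary Moves}

Each of the following moves changes $\fS$ into a system $\fS_0$ on the same bundle, with the same width and the same $\chi$.

\emph{Splitting.} Take one space $B=B_{i,t}$ that is not a direct sum of its parts at $y_i$ and $z_i$. Let $B'$ be its projection to $\cW_{y_i}^*$, and let $B''=B\cap\cW_{z_i}^*$. Replace $B$ by $B'\oplus B''$.

\emph{Uncrossing.} In a separated system, take two spaces $A=A_{y,t}$ and $A'=A_{y,t'}$ at the same point, neither of which contains the other. Replace them by $A+A'$ and $A\cap A'$, respectively.

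\begin{lemma}\label{lem:moves}
For either move, $h(\fS_0)\ge h(\fS)$. Moreover, if $\cS\subseteq\cW$ is a subbundle of rank $L'$ and corank $L''$, then
\[
\chi(\fS_0|_\cS)\le\chi(\fS|_\cS)+\min\{L',L''\}.
\]
\end{lemma}
\begin{proof}
Fix a parameter $\bu$. For splitting, replace $u'_{i,t}$ by $\tau u'_{i,t}$, extend a basis of $B''$ to a basis of $B$, and divide the equations given by $B''$ by $\tau$. For uncrossing, replace $u_{y,t'}$ by $u_{y,t}+\tau u_{y,t'}$, and extend a basis of $A\cap A'$ to a basis of $A'$. From each equation given by $A\cap A'$, subtract the corresponding equation for $u_{y,t}$ and divide by $\tau$.

In both cases we obtain linear equations depending polynomially on $\tau$. For $\tau\neq0$ they define a solution space of $\fS$. For $\tau=0$ they define the solution space of $\fS_0$ at $\bu$. Semicontinuity gives $h(\fS_0)\ge h(\fS)$.

By (P1), the number $\epsilon=\chi(\fS_0|_\cS)-\chi(\fS|_\cS)$ also equals $\chi(\fS/\cS)-\chi(\fS_0/\cS)$. For a space $C$ of linear forms, let $\rho(C)$ be the dimension of its restriction to $\cS$, and let $\nu(C)$ be the dimension of its subspace vanishing on $\cS$. For splitting,
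\[
\epsilon=\rho(B)-\rho(B')-\rho(B'')=\nu(B')+\nu(B'')-\nu(B).
\]
Here $\rho(B)\le\rho(B')+L'$, while $\nu(B')\le L''$ and $\nu(B'')\le\nu(B)$. For uncrossing,
\[
\epsilon=\rho(A)+\rho(A')-\rho(A+A')-\rho(A\cap A')=\nu(A+A')+\nu(A\cap A')-\nu(A)-\nu(A').
\]
The first expression is at most $\rho(A')\le L'$, and the second is at most $\nu(A+A')\le L''$. In both cases $\epsilon\le\min\{L',L''\}$.
\end{proof}

\subsection{Halving the Width}

The next lemma trades width for a double cover, without any loss. Presenting a bundle as a direct image under a covering is the idea of the spectral curve construction \cite{BNR}.

\begin{lemma}\label{lem:halve}
Let $\fS$ be a full separated system of even width $\mu=2\nu$, in which the spaces at each point form a chain. Then there is a full system of width $\nu$, on a bundle of the same rank, with the same values of $h$ and $\chi$.
\end{lemma}
\begin{proof}
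Choose a morphism $\pi:\PP^1\to\PP^1$ of degree $2$ such that each point of $\fS$ has two distinct preimages. For example, take $Y\mapsto Y^2+Y$ followed by a general automorphism. Let $\widetilde\cW=\pi^*\cW\otimes\cO(1)$, and let $Y_0,Y_1$ be a basis of $H^0(\cO(1))$. The map
\[
\Theta:H^0(\cW)^2\to H^0(\widetilde\cW),\qquad(c',c'')\mapsto Y_0\pi^*c'+Y_1\pi^*c''
\]
is injective, because $1$ and $Y_1/Y_0$ are independent over the function field of the target. It is bijective, because a summand $\cO(d)$ of $\cW$ gives a summand $\cO(2d+1)$ of $\widetilde\cW$. Applying $\Theta$ to $\nu$ pairs of components identifies $c\in H^0(\cW)^\mu$ with $\widetilde c\in H^0(\widetilde\cW)^\nu$.

Let $\xi$ be a point of $\fS$, and order its spaces so that $A_1\supseteq\dots\supseteq A_\mu$. Let $y,z$ be the preimages of $\xi$. Fix homogeneous coordinates $(y_0,y_1)$ and $(z_0,z_1)$ for them. This identifies $\widetilde\cW_y$ and $\widetilde\cW_z$ with $\cW_\xi$. For $u\in K^\nu$ we then have
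\[
(u\cdot\widetilde c)(y)=(\iota_y(u)\cdot c)(\xi),\qquad\text{where }\iota_y(u)=(y_0u,y_1u)\in K^\mu,
\]
and likewise at $z$. Since $y\ne z$, the images $V'$ of $\iota_y$ and $V''$ of $\iota_z$ are complementary in $K^\mu$.

Define $\widetilde\fS$ on $\widetilde\cW$ by giving each such pair $(y,z)$ the spaces
\[
B_t=\{(\alpha+\alpha',\alpha):\alpha\in A_t,\ \alpha'\in A_{\mu+1-t}\}\qquad(t\in[\nu]).
\]
We have $\dim B_t=\dim A_t+\dim A_{\mu+1-t}$ and $\deg\widetilde\cW+L=2(\deg\cW+L)$. Hence $\chi(\widetilde\fS)=\chi(\fS)$. The equations of $\widetilde\fS$ for the parameter $(u_t,u'_t)_{t\in[\nu]}$ are exactly the equations of $\fS$ for the parameter
\begin{equation}\label{eq:w}
w_t=\iota_y(u_t)+\iota_z(u'_t),\qquad w_{\mu+1-t}=\iota_y(u_t)\qquad(t\in[\nu]).
\end{equation}

If $(u_t)$ and $(u'_t)$ are bases of $K^\nu$, then $(w_t)$ is a basis of $K^\mu$. Because the $A_t$ decrease, the equations depend only on the flag $F_t=\langle w_1,\dots,w_t\rangle$. We check that a general flag arises from \eqref{eq:w}. Consider the following two conditions on a flag:
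\begin{itemize}
\item $F_\nu$ is the graph of an isomorphism $g:V'\to V''$;
\item the projections of $F_1,\dots,F_\nu$ to $V'$ form a flag opposite to the flag $(F_{\nu+t}\cap V')_{t\in[\nu]}$.
\end{itemize}
These conditions are open, and the flags coming from \eqref{eq:w} satisfy them. Conversely, given such a flag, choose a basis $b_1,\dots,b_\nu$ of $V'$ such that $F_t$ projects onto $\langle b_1,\dots,b_t\rangle$ and $F_{\nu+t}\cap V'=\langle b_{\nu+1-t},\dots,b_\nu\rangle$. Then $\iota_y(u_t)=b_t$ and $\iota_z(u'_t)=g(b_t)$ give back the flag.

So the general solution spaces of the two systems correspond. It follows that $h(\widetilde\fS)=h(\fS)$, and that their spans $U^\mu$ and $\widetilde U^\nu$ correspond under $\Theta$. Thus $\widetilde U$ contains $Y_0\pi^*U$, which generates $\widetilde\cW$ at a general point. Hence $\widetilde\fS$ is full.
\end{proof}

\subsection{The Induction}

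Let $N_1$ be the number of spaces $B_{i,t}$ to which splitting applies. If $N_1=0$, put $N_2=\sum_{y,t}(L^2-(\dim A_{y,t})^2)$, and otherwise put $N_2=0$. Splitting lowers $N_1$. Uncrossing keeps $N_1=0$ and lowers $N_2$. We prove \eqref{eq:full} by induction on $(\mu,L,N_1,N_2)$ in lexicographic order. Let $\fS$ be full.

\emph{Case 1: a move applies.} Let $\fS_0$ be its result. By Lemma~\ref{lem:moves}, $h(\fS_0)\ge h(\fS)\ge1$. Let $\cS$ be the hull of $\fS_0$. If $\cS=\cW$, then \eqref{eq:full} follows from the induction hypothesis for $\fS_0$.

Otherwise, $\cS$ has rank $L'\ge1$ and corank $L''\ge1$. By (P2) and (P3), the systems $\fS_0|_\cS$ and $\fS/\cS$ are full, and both have smaller rank. The induction hypothesis and Lemma~\ref{lem:moves} give
\begin{align*}
h(\fS)&\le h(\fS_0|_\cS)\le\chi(\fS|_\cS)+\min\{L',L''\}+\varphi(L'),\\
1&\le h(\fS/\cS)\le\chi(\fS/\cS)+\varphi(L'').
\end{align*}
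Adding these inequalities and using (P1) and \eqref{eq:phi} yields \eqref{eq:full}.

\emph{Case 2: no move applies and $\mu\ge2$.} The system is separated, and the spaces at each point form a chain. Apply Lemma~\ref{lem:halve} and the induction hypothesis for width $\mu/2$.

\emph{Case 3: no move applies and $\mu=1$.} For nonzero scalars $u_{y,1}$, the solution space is $H^0(\cN)$, where $\cN\subseteq\cW$ is a subsheaf of colength $\sum_y\dim A_{y,1}$. Since $\fS$ is full, these sections generate a subsheaf of rank $L$. So $\cN$ has no summand of negative degree, and $h(\fS)=\deg\cN+L=\chi(\fS)$. As $\varphi(L)\ge0$, this completes the proof.\hfill$\square$

\section{Proof of Theorem~\ref{thm:subbundle}}\label{app:subbundle}

We first prove the inequality with $\rho$ in place of $\min\{\rho,\delta\}$, and then sharpen it. The first part uses two chains of partitions, each built in the manner of a Harder--Narasimhan filtration \cite{HN}.

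\subsection{The Bound with Loss $\delta+\rho$}

\emph{Step 1: choice of $\gamma$.} For a partition $P$ of $\Omega$, let $W_P\subseteq K^\Omega$ be the space of vectors constant on the parts of $P$. Put $\sigma(P)=\rk(\Sigma\cap(W_P\otimes\cO))$. Start with $P_0=\{\Omega\}$, for which $\sigma(P_0)=1$. Choose $P_a\succ P_{a-1}$ so as to maximize
\[
\theta_a=\frac{\sigma(P_a)-\sigma(P_{a-1})}{|P_a|-|P_{a-1}|},
\]
and stop when $P_N$ is the partition into singletons. The partition $P_{a+1}$ was a candidate at stage $a$, so $1\ge\theta_1\ge\dots\ge\theta_N\ge0$. Put $\theta_0=1$ and $\theta_{N+1}=0$, and define
\[
\gamma_Q=\sum_{a:\,Q\in P_a}(\theta_a-\theta_{a+1}).
\]
This is a fractional partition that depends only on $\Sigma$. Its total weight is $1+\sum_{a\ge1}\theta_a(|P_a|-|P_{a-1}|)=\sigma(P_N)=\rho+1$.

Now fix $E_1,\dots,E_\ell$, and put $w(P)=\sum_lP(E_l)$. Then
\begin{equation}\label{eq:gam}
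\sum_l\gamma(E_l)=w(P_0)+\sum_{a=1}^N\theta_a\big(w(P_a)-w(P_{a-1})\big).
\end{equation}
Let $\cM\subseteq\Sigma$ be the subsheaf of local sections whose value at $x_l$ is constant on $E_l$, for every $l$. Since $\one\in\Sigma$, a nonempty $E_l$ imposes $\rk_l(E_l)-1$ conditions. The number of nonempty sets $E_l$ is $w(P_0)$, so
\begin{equation}\label{eq:degM}
\deg\cM=-\delta-\sum_l\rk_l(E_l)+w(P_0).
\end{equation}
Put $\cM_P=\cM\cap(W_P\otimes\cO)$. It has rank $\sigma(P)$. Also $\cM_{P_0}=\cO\one$ and $\cM_{P_N}=\cM$.

\emph{Step 2: a finer chain.} Fix $a\ge1$. Construct $P_{a-1}=R_0\prec\dots\prec R_u=P_a$ by choosing $R_b$, subject to $R_{b-1}\prec R_b\preceq P_a$, so as to minimize
\[
\lambda_b=\frac{w(R_b)-w(R_{b-1})}{|R_b|-|R_{b-1}|}.
\]
Then $\lambda_1\le\dots\le\lambda_u$. The quotient $\cM_{R_b}/\cM_{R_{b-1}}$ embeds in $(W_{R_b}/W_{R_{b-1}})\otimes\cO$, so it is a sum of line bundles $\cO(-d)$ with $d\ge0$. We show that $d>\lambda_b-1$ for each summand.

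A summand is represented by polynomials $(f_i)_{i\in\Omega}$ of degree at most $d$ that are constant on the parts of $R_b$, but not on all parts of $R_{b-1}$. Near $x_l$, this vector differs from a section of $\cM$ by a section of $W_{R_{b-1}}\otimes\cO$. Hence, for each $Q\in R_{b-1}$, the value $f_i(x_l)$ is the same for all $i\in E_l\cap Q$.

Let $R$ be obtained by dividing each part of $R_{b-1}$ according to the polynomial $f_i$. Then $R_{b-1}\prec R\preceq R_b$. Apply Lemma~\ref{lem:ld} to the distinct polynomials on each part that is divided, and add the results. This gives
\[
w(R)-w(R_{b-1})<(d+1)(|R|-|R_{b-1}|).
\]
By the minimality of $\lambda_b$, we get $\lambda_b<d+1$. With $\sigma_b=\sigma(R_b)-\sigma(R_{b-1})$, it follows that
\begin{equation}\label{eq:piece}
\deg\cM_{P_a}-\deg\cM_{P_{a-1}}\le\sum_{b=1}^u(1-\lambda_b)\sigma_b .
\end{equation}

\emph{Step 3: summation.} Put $\Delta_b=\theta_a(|R_b|-|R_0|)-(\sigma(R_b)-\sigma(R_0))$. The maximality of $\theta_a$ gives $\Delta_b\ge0$, and $\Delta_0=\Delta_u=0$. Summation by parts yields
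\[
\sum_{b=1}^u\lambda_b\sigma_b-\theta_a\big(w(P_a)-w(P_{a-1})\big)=\sum_{b=1}^{u-1}(\lambda_{b+1}-\lambda_b)\Delta_b\ge0 .
\]
Insert this in \eqref{eq:piece} and sum over $a$. We obtain $\deg\cM\le\rho-\sum_a\theta_a(w(P_a)-w(P_{a-1}))$. Together with \eqref{eq:gam} and \eqref{eq:degM}, this proves
\[
\sum_l\rk_l(E_l)\ge\sum_l\gamma(E_l)-\delta-\rho .
\]

\subsection{Removing the Constant Sections}

We prove the theorem by induction on $|\Omega|$. If $H^0(\Sigma)=K\one$, then $\Sigma$ has one trivial summand and $\rho$ summands of negative degree. So $\delta\ge\rho$, and the bound above is the required one.

Otherwise, $\Sigma$ contains a constant vector $u$ that is not proportional to $\one$. After subtracting a multiple of $\one$, we may assume that the zero set $\Omega_2$ of $u$ is nonempty. Its complement $\Omega_1$ is nonempty too. Let $\Sigma_1\subseteq\cO^{\Omega_1}$ be the kernel of the projection $\Sigma\to\cO^{\Omega_2}$. Let $\Sigma_2\subseteq\cO^{\Omega_2}$ be the saturation of the image, and let $\tau$ be the colength of the image in $\Sigma_2$.

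The bundle $\Sigma_2$ contains $\one$. The bundle $\Sigma_1$ contains $u$, which becomes $\one$ after rescaling the coordinates. Rescaling changes neither the degree nor the ranks of projections. So the induction hypothesis applies to both. If $\Sigma_i$ has rank $\rho_i+1$ and degree $-\delta_i$, then
\[
\rho=\rho_1+\rho_2+1,\qquad\delta=\delta_1+\delta_2+\tau .
\]
Let $\tau_l$ be the codimension of the projection of $\Sigma_{x_l}$ in the fiber of $\Sigma_2$ at $x_l$. Then $\sum_l\tau_l\le\tau$. The projection of $\Sigma_{x_l}$ to $K^E$ maps onto its projection to $K^{E\cap\Omega_2}$, and the kernel contains the projection of the fiber of $\Sigma_1$. Therefore
\[
\rk_l(E)\ge\rk_l^{\Sigma_1}(E\cap\Omega_1)+\rk_l^{\Sigma_2}(E\cap\Omega_2)-\tau_l .
\]
The fractional partitions of $\Omega_1$ and $\Omega_2$ given by induction together form a fractional partition of $\Omega$ of total weight $\rho+1$. The total loss is at most
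\[
\delta_1+\delta_2+\tau+\min\{\rho_1,\delta_1\}+\min\{\rho_2,\delta_2\}\le\delta+\min\{\rho,\delta\},
\]
as required.\hfill$\square$

\end{document}
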